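\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KVol}{\mathrm{KVol}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dhyp}{d_{\mathrm{hyp}}}

\title[Algebraic intersection for Bouw--M\"oller surfaces]{Algebraic intersection for Bouw--M\"oller surfaces with several singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

On a translation surface with several singularities, a closed geodesic is in general a chain of non-closed saddle connections with different directions. We determine how much two such geodesics can intersect, given their lengths, at every point of a two-parameter family of Teichm\"uller curves.

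\subsection{Motivation and results}
For a translation surface $X$, let
\[
\KVol(X)=\Vol(X)\cdot\sup_{\alpha,\beta}\frac{\Int(\alpha,\beta)}{l(\alpha)\,l(\beta)},
\]
where $\alpha,\beta$ are closed curves, $l$ is the length and $\Int$ is the algebraic intersection. Boulanger, Lanneau and Massart \cite{BLM} found a formula for $\KVol$ on the Teichm\"uller curve of the double regular $n$-gon, for odd $n$. That surface is the member $S_{2,n}$ of the Bouw--M\"oller family $S_{m,n}$ \cite{BM,Ho}. The surface $S_{m,n}$ has $d=\gcd(m,n)$ singularities, and a formula on its Teichm\"uller curve has so far been known only for $d=1$. We give one in which $d$ can be arbitrarily large.

The Teichm\"uller disc of $S_{m,n}$ is tiled by ideal $n$-gons, centred at copies of $S_{m,n}$, and ideal $m$-gons, centred at copies of $S_{n,m}$ (see \S\ref{sec:disc}). The vertices of the tiling are the periodic directions, and the two kinds of tiles alternate at each vertex. Call a maximal cylinder \emph{thin} if its area is least among all maximal cylinders, and call a vertex \emph{thin} if there is a thin cylinder in that direction. If $d$ is odd, all vertices are thin. If $d$ is even, every second vertex of each tile is thin.

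Put $\Phi_N=2\cos\frac\pi N$ and $\Phi=\min(\Phi_m,\Phi_n)$. Let $\mathcal G$ consist of the following geodesics $\gamma$, with coefficients $c(\gamma)$.
\begin{enumerate}[label=(\alph*)]
\item The sides of the tiles, with $c(\gamma)=\dfrac1{4\Phi}$.
\item The geodesics joining two neighbours of a thin vertex $u$. If these neighbours are separated at $u$ by $p$ of the $n$-gons and $q$ of the $m$-gons, then $c(\gamma)=\dfrac{p+q}{4(p\Phi_n+q\Phi_m)}$.
\item In each tile with $N>d$ sides, the diagonals joining two vertices $d$ steps apart, these vertices being non-thin if $d$ is even. Here $c(\gamma)=\dfrac{\sin(\pi/N)}{2\sin(d\pi/N)}$.
\end{enumerate}

\begin{Theo}\label{thm:main}
Let $m,n\ge100$ with $\gcd(m,n)\ge6$. For every $X$ in the Teichm\"uller disc of $S_{m,n}$,
\[
\KVol(X)=A_{m,n}\cdot\sup_{\gamma\in\mathcal G}\frac{c(\gamma)}{\cosh\dhyp(X,\gamma)},
\qquad A_{m,n}=\frac{mn\,(\Phi_m+\Phi_n)}{8\sin^2\frac\pi m\,\sin^2\frac\pi n}.
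\]
\end{Theo}

\subsection{Context and history}
General properties of $\KVol$ are established in \cite{MM}, and its study on Teichm\"uller curves begins with the square-tiled examples of \cite{CKM}. After \cite{BLM}, exact formulas were obtained by Boulanger \cite{Bo1} for the regular $4k$-gon, and by Boulanger and Pasquinelli \cite{BP} for $S_{m,n}$ with $m,n$ coprime. These surfaces have one singularity, so the supremum can be taken over pairs of saddle connections. All three proofs depend on this.

For $d>1$, it is shown in \cite{BP} that $\KVol$ is bounded on the disc. Boulanger \cite{Bo2} computed its value at the single point $S_{m,n}$ when $m,n\ge8$ and $1<d<n$. He conjectured the value at that point when $d=n$, and raised the question of the behaviour of $\KVol$ on the whole disc.

\subsection{Extremal values of $\KVol$}
Theorem~\ref{thm:main} and its proof give the following.

\begin{Cor}\label{cor:main}
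Let $m,n\ge100$ with $\gcd(m,n)\ge6$.
\begin{enumerate}
\item The maximum of $\KVol$ on the disc is $A_{m,n}/(4\Phi)$. It is attained along the sides of the tiles.
\item $\KVol(S_{m,n})$ equals $\frac14A_{m,n}\sin\frac\pi n$ if $n$ divides $m$, and $\frac12A_{m,n}\sin\frac\pi n$ otherwise.
\item If $n\le m$ and $m\ne2n$, the minimum of $\KVol$ on the Teichm\"uller curve is attained only at $S_{n,m}$.
\end{enumerate}
\end{Cor}

The first value in (2) proves the conjecture of \cite{Bo2} for all $n\ge100$. The second is the value found in \cite{Bo2}.

\begin{Rema}
One would like a formula for every pair $(m,n)$, and we do not obtain this. The non-coprime pairs with $d\le5$ or $\min(m,n)<100$ are not covered. The bound $100$ only serves to control numerical constants. The hypothesis $d\ge6$ keeps the smallest cylinders apart from each other, and the estimates below use it repeatedly.
\end{Rema}

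\subsection{Organization of the paper}
In \S\ref{sec:background} we describe the surfaces. In \S\ref{sec:lower} we use an involution fixing every singularity to prove the lower bound. We then show that most pairs of curves are far from optimal at the centres of the tiles (\S\ref{sec:centre}) and along their sides (\S\ref{sec:stair}). Curves made of two shortest sides are treated in \S\ref{sec:digons}.

In \S\ref{sec:extension} we interpolate between the centre and the sides of a tile. The idea of interpolating between these two models comes from \cite{BLM}. Our way of doing so is to write the flat metric as a sum of squares, which also works for curves that change direction.

\section{Background}\label{sec:background}

From now on $m,n\ge100$ and $d\ge6$. We put $[i]_N=\sin\frac{i\pi}N/\sin\frac\pi N$, $\lambda=\Phi_m+\Phi_n$ and $\eta=1.01$.

\subsection{Preliminaries}
Let $\Sigma$ be the set of singularities. A \emph{circuit} is a closed chain of distinct saddle connections that passes through each singularity at most once. Every closed curve is homologous to a sum of circuits of no greater total length. So, as in \cite{Bo2}, it suffices to consider circuits. We use the same letter for a saddle connection and its holonomy.

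For a saddle connection $e$ and a circuit $\gamma$, let $x(e,\gamma)$ be the number of their transverse crossings outside $\Sigma$. Let $t(e,\gamma)\le2$ be the number of ends of $e$ that lie on $\gamma$.

\begin{Lem}\label{lem:phi}
There is a homomorphism $\varphi_\gamma:H_1(X,\Sigma)\to\RR$ extending $\Int(\cdot,\gamma)$ with $|\varphi_\gamma(e)|\le x(e,\gamma)+\frac12t(e,\gamma)$. In particular, for two circuits, $|\Int|$ is at most the number of common singularities plus the number of crossings outside $\Sigma$.
\end{Lem}
\begin{proof}
Push $\gamma$ off $\Sigma$ to the left and to the right, and average the intersection numbers with the two copies. Near an end of $e$ lying on $\gamma$, at most one copy crosses $e$.
\end{proof}

\subsection{The polygonal model}
We recall Hooper's model \cite{Ho}, in affine coordinates. Define $v_0=(1,0)$, $v_1=(0,1)$ and $v_{k-1}+v_{k+1}=\Phi_nv_k$. Then $v_k\wedge v_{k+j}=[j]_n$ and $v_{k+n}=-v_k$. Let $L$ be the Euclidean norm for which all the $v_k$ are unit vectors.

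For $0\le i<m$, the convex polygon $P_i$ has sides indexed counterclockwise by $k\in\ZZ/2n$. Side $k$ is the vector $(-1)^i[\ell]_mv_k$, where its \emph{level} $\ell\in\{i,i+1\}$ is chosen so that $\ell+k$ is odd. Sides of level $0$ or $m$ are points. For $0<\ell<m$ and $\ell+k$ odd, glue side $k$ of $P_{\ell-1}$ to side $k$ of $P_\ell$, and call the result $e_{\ell,k}$, oriented along $v_k$. With the norm $L$, this surface is $S_{m,n}$ up to similarity.

Its $d$ singularities can be labelled by the odd classes modulo $2d$ so that $e_{\ell,k}$ joins $k-\ell$ and $k+\ell$. Indeed, these labels agree at every corner of every polygon. The \emph{reduced level} of a side is $\min(\ell,m-\ell)$. A side of reduced level $1$ is \emph{short}, and so is its direction. Every $v_k$ is short if $d$ is odd; if $d$ is even, this holds exactly for even $k$. A \emph{digon} is a circuit made of two short sides.

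The substitutions $k\mapsto k+2$, $k\mapsto-k$ and $(i,k)\mapsto(m-1-i,k+m)$ define isometries of $S_{m,n}$, which we call \emph{symmetries}. They act transitively on short sides. Define an involution $\iota$ by
\[
(i,k)\mapsto\begin{cases}(i,k+n)&\text{if $n/d$ is even,}\\(m-1-i,k)&\text{if $m/d$ is even,}\\(m-1-i,k+n)&\text{otherwise.}\end{cases}
\]
It has derivative $\pm\mathrm{Id}$ and preserves all labels. So it rotates each singularity by half its cone angle. This property characterises $\iota$, which therefore commutes with all affine automorphisms.

\begin{Lem}\label{lem:short}
The singularities $k-1$ and $k+1$ are joined by $2n/d$ short sides $s_t$, $t\in\ZZ/(2n/d)$, with $s_t$ parallel to $v_{k+tm}$. They occur in the same cyclic order at both singularities, and $\iota s_t=s_{t+n/d}$.
\end{Lem}
\begin{proof}
Turn clockwise around a singularity, counting also the sides of levels $0$ and $m$. At each step the index increases by one, while the level moves back and forth between $0$ and $m$. Starting from either end of $e_{1,k}$, the short sides leading to its other end are thus $e_{1,k},e_{m-1,k+m},e_{1,k+2m},\dots$, in this order. The sequence has period $2n/d$, and $\iota$ shifts it by half a period.
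\end{proof}

\subsection{Cylinders}\label{sec:cyl}
Fix $k$, and put $V_k(z)=|v_k\wedge z|$. We extend $L$ and $V_k$ to circuits by summing over their saddle connections.

For $0\le j<n$, let $\Delta_{i,j}$ be the chord of $P_i$ cutting off the sides $k-j,\dots,k+j$. The non-degenerate $\Delta_{i,j}$ are the saddle connections in direction $v_k$. For $0<i<m$, $0<j<n$ and $i+j+k$ odd, the trapezoids of $P_{i-1}$ and $P_i$ with legs $e_{i,k\pm j}$ form a cylinder $D^k_{i,j}$. Its boundary circles are $\Delta_{i-1,j-1}\cup\Delta_{i,j}$ and $\Delta_{i-1,j}\cup\Delta_{i,j-1}$. Its height, measured by $V_k$, is $h=[i]_m[j]_n$, and its core has holonomy $\lambda hv_k$. Summing $\lambda h^2$ shows that the area of the surface is $A_{m,n}$.

For $i+j+k$ even, put
\[
\varepsilon^k_{i,j}=e_{i,k-j+1}+e_{i,k-j+3}+\dots+e_{i,k+j-1}\in H_1(X,\Sigma).
\]
This class vanishes if $(i,j)$ is on the boundary of the rectangle $[0,m]\times[0,n]$. Up to sign, $\Delta_{i,j}$ is the sum of the two classes $\varepsilon^k$ indexed by corners of $[i,i+1]\times[j,j+1]$.

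For $r\equiv k+1\pmod2$, let $\Gamma_r$ be the union of the singularities $k\pm r$ and of the saddle connections in direction $v_k$ between them. It depends only on $\pm r$ modulo $2d$, so we may take $0\le r\le d$. Every $\Delta_{i,j}$ lies in some $\Gamma_r$, and it is closed only if $r\in\{0,d\}$. The cylinder $D^k_{i,j}$ joins $\Gamma_{j-i}$ to $\Gamma_{j+i}$.

The \emph{type} of an index $(i,j)$ is $(\min(i,m-i),\min(j,n-j))$. Its \emph{pole} $\rho\in\{0,d\}$ is the sum, modulo $2d$, of the coordinates of a nearest corner of the rectangle. Each pole comes from two corners. We say that $\Gamma_{\rho+r}$ is at \emph{position} $r$ from this pole. A cylinder of type $(i,j)$ has its \emph{inner} boundary at position $|i-j|$ and its \emph{outer} boundary at position $i+j$. Its \emph{size} is $\min(ij,6)$. Up to exchanging $i$ and $j$, the cylinders of size less than $6$ are as follows:
\begin{equation}\label{eq:table}
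\begin{array}{c|cccccc}
\text{type}&(1,1)&(1,2)&(1,3)&(1,4)&(2,2)&(1,5)\\\hline
\text{positions}&0,2&1,3&2,4&3,5&0,4&4,6
\end{array}
\end{equation}
Telescoping towards the nearest corner gives:
\begin{equation}\label{eq:alt}
\parbox{0.82\textwidth}{a class $\varepsilon^k$ of type $(i,j)$ is an alternating sum of $\min(i,j)$ saddle connections, at positions $i+j-1,\,i+j-3,\dots,|i-j|+1$; none of them is a short side unless $i=j$.}
\end{equation}
From $x-x^3/6\le\sin x\le x$, and $\sin x\ge2x/\pi$ on $[0,\pi/2]$, the height of a cylinder of type $(i,j)$ or $(j,i)$ satisfies
\begin{equation}\label{eq:num}
h\ge0.991\min(ij,6),\qquad h\ge0.991\,i\min(j,4)\ \text{ if $i\le6$ or $j\ge7$.}
\end{equation}
Note that $0.991\cos\frac\pi{2n}>1/\eta$.

The thin cylinders are those of type $(1,1)$. They occur in direction $v_k$ exactly when $v_{k\pm1}$ are short. Two parallel thin cylinders with the same pole are exchanged by $\iota$. Up to symmetry, each of them is
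\[
C=D^1_{1,1}=[0,1]\times\RR/\lambda\ZZ .
\]
Its inner boundary $\{x=1\}$ is one closed saddle connection, based at $(1,0)$ and shared with a cylinder of type $(2,2)$. Its outer boundary has singularities at $(0,0)$ and $(0,\Phi_n)$, and is shared with cylinders of types $(1,3)$ and $(3,1)$. These three singularities are distinct.

The short side $e_{1,0}=[0,1]\times\{0\}$ has $D^0_{1,2}$ above it and $D^0_{2,1}$ below it. The rest of the inner boundaries of these two cylinders is shared with types $(2,3)$ and $(3,2)$. Their outer boundaries have a common saddle connection $\Lambda=[0,1+\Phi_m\Phi_n]\times\{\Phi_n\}$, and the rest is shared with types $(1,4)$ and $(4,1)$. Each of these four boundary circles consists of two saddle connections.

\begin{Lem}\label{lem:dual}
Let $k'=k\pm1$. Put $(D^k_{i,j})^*=\varepsilon^{k'}_{i,j}$ and $(D^{k'}_{i,j})^*=\varepsilon^k_{i,j}$.
\begin{enumerate}[label=(\roman*)]
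\item Every $z\in H_1(X,\Sigma)$ equals $\sum_Dx_D(z)D^*$. Here $D$ runs over the cylinders of both directions, and $x_D(z)$ is the algebraic number of crossings of $D$, counted positively in the direction of $D^*$.
\item Write this sum as $z_k+z_{k'}$, where $z_k$ collects the classes $\varepsilon^k$. If $z$ is closed, so are $z_k$ and $z_{k'}$.
\item Two cycles made of saddle connections in direction $v_k$ have zero intersection.
\end{enumerate}
\end{Lem}
Part (iii) is due to \cite{BP}.
\begin{proof}
(i) For $0<j<n$, the sides $e_{i,k\pm j}$ cross $D^k_{i,j}$ with opposite signs, and no other cylinder of that direction. Hence $x_D(D^*)=1$, and $x_{D'}(D^*)=0$ for $D'\ne D$. Each side is a difference of a class $\varepsilon^k$ and a class $\varepsilon^{k'}$, so the $D^*$ span.

(ii) As a function of the label, $\partial z_k$ is odd under reflection in $k$, and $\partial z_{k'}$ is odd under reflection in $k'$. If $\partial z_k=-\partial z_{k'}$, this function is invariant under translation by $2$. So it is constant, hence zero.

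(iii) By (i) and duality, the cores of the two directions span $H_1(X)$. A cycle in direction $v_k$ has $z_{k'}=0$, so it is a combination of the cores in direction $v_k$. These are disjoint.
\end{proof}

\subsection{Veech group and tiling}\label{sec:disc}
A point $X$ of the Teichm\"uller disc is our surface equipped with a Euclidean norm $|\cdot|$ on $\RR^2$ that induces the standard area. If $\gamma$ is the geodesic whose endpoints are the directions of $u$ and $w$, then \cite[\S4]{BLM}
\begin{equation}\label{eq:cosh}
\cosh\dhyp(X,\gamma)=|u|\,|w|/|u\wedge w|.
\end{equation}
The ideal $n$-gon with vertices $v_k$ is $\Pi=\{X:\langle v_k,v_{k+1}\rangle\ge0\text{ for all }k\}$. Its centre is $S_{m,n}$.

By \cite{Ho}, $S_{n,m}$ lies in the same disc, and its own vectors $v_k$ become, in our coordinates, $\dots,-v_0,\,v_1,\,v_0+\Phi_mv_1,\dots$. They span an ideal $m$-gon adjacent to $\Pi$. The images of the two polygons under the Veech group tile the disc (see \cite{Ho,DPU}). The family $\mathcal G$ is invariant under the Veech group and under exchanging $m$ and $n$. So it suffices to prove Theorem~\ref{thm:main} for $X\in\Pi$.

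\section{A lower bound for $\KVol$}\label{sec:lower}

Write $\KVol(X)=A_{m,n}K(X)$, and let $\kappa=\kappa(X)$ be the supremum in Theorem~\ref{thm:main}.

\begin{Prop}\label{prop:lower}
$K(X)\ge\kappa(X)$.
\end{Prop}

For every saddle connection $e$, the curve $e-\iota e$ is closed. Define an affine-invariant bilinear form on $H_1(X,\Sigma)$ by
\[
J(e,f)=\tfrac14\Int(e-\iota e,f-\iota f).
\]
Then $K(X)\ge|J(e,f)|/(|e||f|)$ for all saddle connections $e,f$.

\begin{proof}
Take a thin cylinder in direction $v_k$. The saddle connections that cross it, from the outer to the inner boundary, are
\[
w_{2r}=v_{k-1}+r\lambda v_k,\qquad w_{2r+1}=w_{2r}+\Phi_mv_k\qquad(r\in\ZZ).
\]
In particular $w_{-1}=-v_{k+1}$. Their directions are the neighbours of $v_k$ in the tiling. Let $f,f'$ be the two saddle connections of the outer boundary, oriented along the core.

The curves $w_p-\iota w_p$ and $f-\iota f$ meet only at one singularity. They cross there, because the two ends of each curve are opposite. So $|J(w_p,f)|=\frac14$, and likewise for $f'$. The curve $w_p-\iota w_p$ crosses the core $f+f'$ once, so $|J(w_p,f+f')|=\frac12$ and the two signs agree. As $w_{q+1}-w_q$ is alternately homologous to $f$ and $f'$, we get $|J(w_p,w_q)|=|p-q|/4$. One of $f,f'$ has length $\Phi|v_k|$. By \eqref{eq:cosh}, this gives the families (a) and (b).

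Now let $s_t,s_{t'}$ be non-parallel sides as in Lemma~\ref{lem:short}. The digons $s_t-\iota s_t$ and $s_{t'}-\iota s_{t'}$ cross at both singularities. The cyclic orders agree, so the signs agree, and $|J(s_t,s_{t'})|=\frac12$. The directions of the $s_t$ are all the $v_l$ with $l\equiv k\pmod d$. This gives the family (c).
\end{proof}

Curves winding in the smallest cylinder were used in \cite{Bo1}, and twice-intersecting digons in \cite{Bo2}.

We record what the definition of $\kappa$ says about these vectors:
\begin{equation}\label{eq:kthin}
\kappa|w_p||w_q|\ge\tfrac14|p-q|,\qquad\kappa\,\Phi|v_k||w_p|\ge\tfrac14 .
\end{equation}
In particular $|J(w_p,f)|\le\kappa|w_p||f|$ for every saddle connection $f$ in the closure of the thin cylinder. Also, for short directions $v_k$ and $v_l$,
\begin{equation}\label{eq:kshort}
\kappa|v_k||v_l|\ge\begin{cases}\frac14&\text{if }l-k\not\equiv0,\pm1\pmod n,\\[2pt]\frac12&\text{if $d$ divides $l-k$ and $n$ does not.}\end{cases}
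\end{equation}
To see this, assume $|v_k|\le|v_l|$. The function $j\mapsto|v_j|^2$ is a sinusoid on $\ZZ/n$, so $|v_j|\le|v_l|$ along one of the two arcs from $k$ to $l$. That arc contains $k+2$ or $k-2$ in the first case, and $k+d$ or $k-d$ in the second. Now apply (b) or (c).

\section{An estimate at the centre of a tile}\label{sec:centre}

\begin{Prop}\label{prop:centre}
Let $\alpha,\beta$ be circuits, with $\beta$ not a digon.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ is not a digon, then $|\Int(\alpha,\beta)|\le L(\alpha)L(\beta)/5.2$.
\item If $\alpha$ is a digon, then $|\Int(\alpha,\beta)|\le\eta L(\beta)/2$.
\item If $\beta$ is not null-homologous, then $L(\beta)\ge4/\eta$.
\end{enumerate}
\end{Prop}

We reduce to circuits made of \emph{diagonals}, by which we mean segments between two vertices of some $P_i$, sides included. Join the ends of a diagonal $e$ along $\partial P_i$ so that the sum of the reduced levels is least. The \emph{weight} $W(e)$ is the minimum of this sum and $4$. We extend $W$ additively.

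\subsection{Reduction to diagonals}

\begin{Lem}\label{lem:round}
A saddle connection $e$ that is not a short side is homologous, relative to $\Sigma$, to a sum of diagonals of total weight at most $\eta L(e)$, none of which is a short side.
\end{Lem}
\begin{proof}
Choose $k$ such that $e$ is a non-negative combination of $v_k$ and $v_{k+1}$. By Lemma~\ref{lem:dual}, $e$ is the sum of one class $D^*$ for each crossing of a cylinder $D$ in these two directions. The corresponding heights add up to $V_k(e)+V_{k+1}(e)\le L(e)/\cos\frac\pi{2n}$. So it suffices to spend a weight of at most $h/0.991$ on each crossing of height $h$.

Let $D$ have type $(i,j)\ne(1,1)$. If $i=1$, then $D^*$ is a diagonal of weight $\min(j,4)\ge2$. If $2\le i\le6$ and $j\ge7$, then \eqref{eq:alt} writes $D^*$ with weight at most $4i$. In the other cases $D^*$ is a sum of $j$ sides of reduced level $i\ge2$, of total weight $j\min(i,4)$. In each case \eqref{eq:num} gives the required bound.

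We pair each crossing of a thin cylinder with another crossing. Suppose first that $e$ passes through the inner boundary at a regular point. It then crosses a cylinder of type $(2,2)$. The two classes add up to a diagonal of weight $4$, and the heights add up to $1+\Phi_m\Phi_n$.

Otherwise, up to symmetry and orientation, the cylinder is $C$, the direction of $e$ is in the first quadrant, and $e$ ends at $(1,0)$. Since $e\ne e_{1,0}$, it arrives there through $D^0_{2,1}$. The two classes add up to $e_{1,0}+e_{2,1}$, a diagonal of $P_1$ of weight $3$, and the heights add up to $1+\Phi_m$.

In both cases the second crossing is attached through its end on its own inner boundary. So no crossing is used twice.
\end{proof}

\subsection{Study of the intersections}

\begin{Lem}\label{lem:diag}
Let $\gamma,\gamma'$ be circuits of diagonals, neither of them a digon. Their weights satisfy $W,W'\ge4$, and $|\Int(\gamma,\gamma')|\le\frac3{16}WW'$.
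\end{Lem}
\begin{proof}
Suppose that $W\le5$ and that $\gamma$ has no diagonal of weight $4$. Replace each diagonal by its boundary path. A side of reduced level $i$ changes the label by $\pm2i$. Since $W<d$, the labels lift to a closed walk in $\ZZ$, so $W$ is even. The labels are monotone along $\partial P_0$ and $\partial P_{m-1}$, so $W=2$ would make $\gamma$ a digon. Hence $W=4$. In particular $W\ge4$ always.

Diagonals do not cross sides, and two diagonals cross at most once. By Lemma~\ref{lem:phi}, $|\varphi_{\gamma'}|\le1$ on sides. Hence $|\varphi_{\gamma'}(e)|\le W(e)$ if $W(e)\le3$. For every diagonal we have $|\varphi_{\gamma'}(e)|\le1+W'/2$. If $W'\ge6$, these bounds give $|\varphi_{\gamma'}(e)|\le W(e)W'/6$, and we are done. So we may assume $W,W'\le5$, and we must show $|\Int|\le3$.

Suppose that $\gamma$ contains a diagonal of weight $4$. The rest of $\gamma$ is then at most one short side. There are at most two common singularities and at most two crossings. If there are two crossings, then $\gamma'$ consists of two diagonals of weight $2$. Its two labels then differ by $4$, so there is at most one common singularity. Thus $|\Int|\le3$. The same applies with the roles exchanged.

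In the remaining case $W=W'=4$. Suppose $|\Int|\ge4$. Then the boundary path of $\gamma$ consists of four short sides, all of whose ends lie on $\gamma'$. The turning points of its walk are vertices of the circuit $\gamma$, so the walk is $j-2,\,j,\,j+2,\,j$ for some $j$. By symmetry the walk of $\gamma'$ is the same. Any diagonal of $\gamma$ or $\gamma'$ other than a side then cuts off a single corner of $P_0$ or $P_{m-1}$, labelled $j$. Two such diagonals do not cross. So $|\Int|\le3$ by Lemma~\ref{lem:phi}, a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition~\ref{prop:centre}]
Apply Lemma~\ref{lem:round} to those saddle connections of $\beta$ that are not short sides. Split the resulting cycle into circuits of diagonals, of total weight at most $\eta L(\beta)$. All their short sides belong to $\beta$, so none of them is a digon, and each has weight at least $4$. This gives (iii). A digon has intersection at most $2$ with each of them, which gives (ii). Finally (i) follows from Lemma~\ref{lem:diag}, since $3\eta^2/16<1/5.2$.
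\end{proof}

\section{An estimate along the sides of a tile}\label{sec:stair}

Let $G_k$ be the graph whose vertices are the $\Gamma_r$ and whose edges are the cylinders in direction $v_k$. A circuit $\alpha$ defines a closed walk in $G_k$, possibly empty. Its total height is $V_k(\alpha)$, so its total size is at most $\eta V_k(\alpha)$. We call $\alpha$ \emph{$k$-thin} if this walk consists of two thin edges. For $k'=k\pm1$, Lemma~\ref{lem:dual} gives
\begin{equation}\label{eq:split}
\Int(\alpha,\beta)=\Int(\alpha_{k'},\beta_k)+\Int(\alpha_k,\beta_{k'}).
\end{equation}

\begin{Prop}\label{prop:stair}
Let $\alpha,\beta$ be circuits and $k'=k\pm1$.
\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ is not $k$-thin and $\beta$ is not $k'$-thin, then $|\Int(\alpha_{k'},\beta_k)|\le V_k(\alpha)V_{k'}(\beta)/14.7$.
\item If $\alpha$ is $k$-thin, then $|\Int(\alpha_{k'},\beta_k)|\le V_{k'}(\beta)/(2\Phi)$.
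\end{enumerate}
\end{Prop}

\subsection{Counting visits}
Let $\nu_r$ be the number of visits of the walk of $\alpha$ to $\Gamma_r$, with $\nu_r=0$ if the walk is empty. Let $T_k(\alpha)$ be the number of its thin edges.

\begin{Lem}\label{lem:visits}
\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ is not $k$-thin, then $4\nu_r\le\eta V_k(\alpha)$ for all $r$.
\item If $\Gamma_r$ contains a short side, then $2\Phi\nu_r\le V_k(\alpha)$.
\item If $\Gamma_r$ contains a short side, $d$ is odd and $\nu_r>0$, then $4\nu_r+2T_k(\alpha)\le\eta V_k(\alpha)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Cut the walk into $\nu_r$ \emph{returns} to $r$. By \eqref{eq:table} and $d\ge6$, loops of $G_k$ have size $6$. Thin edges join $0$ to $2$, or $d$ to $d-2$, and the other edges at their ends have size at least $3$. Two thin cylinders never share a saddle connection. So $\alpha$ passes through a singularity between any two consecutive thin edges.

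(i) Call a return a \emph{turn} if it consists of two thin edges. If $r$ is not an end of a thin edge, every return has size at least $4$, and we are done.

Otherwise we may assume $r\in\{0,2\}$. A return that is not a turn then has size at least $6$. Indeed, it contains two edges of size at least $3$, or a loop, or else a thin edge together with a non-thin edge from $0$ to $2$, which has size at least $5$. So (i) holds unless the turns outnumber the other returns.

Each turn uses a singularity, so there is at most one turn if $r=2$, and at most two if $r=0$. A single turn with no other return means that $\alpha$ is $k$-thin. There remains the case of two turns at $r=0$ and at most one other return. The turns are then consecutive, and $\alpha$ uses the only singularity of $\Gamma_0$ between them. At its other visits it crosses $\Gamma_0$ at regular points. So there is a third return, which begins and ends with a cylinder of type $(2,2)$. The total size is at least $12=4\nu_0$.

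(ii) Here $r$ is at position $1$ from a pole, so it is not an end of a thin edge. Each return is a loop, or has two edges of height at least $\Phi$.

(iii) We may assume that the thin edges join $0$ to $2$ and that $r=d-1\ge6$. We show that a return with $T\ge1$ thin edges has size at least $2T+4$. Let these edges form $p$ maximal runs. As $\Gamma_0\cup\Gamma_2$ has three singularities, $T\le p+3$. By \eqref{eq:table}, a non-thin edge of size less than $6$ at $0$ or $2$ leads to $4$. So the size between two runs is at least $6$, and the sizes before the first run and after the last are each at least $5$. The total is at least $T+6p+4\ge2T+4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stair}]
Put $P=\Int(\alpha_{k'},\beta_k)=\Int(\alpha,\beta_k)=\Int(\alpha_{k'},\beta)$. A circuit $z\subset\Gamma_r$ has one saddle connection if $r$ is a pole, and two otherwise. By Lemma~\ref{lem:dual}(iii), it separates a regular neighbourhood of $\Gamma_r$. Hence $|\Int(\alpha,z)|\le\nu_r$.

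If $\alpha$ is $k$-thin, then $\alpha_{k'}$ is zero or a digon in direction $v_{k'}$. The last remark and Lemma~\ref{lem:visits}(ii), applied to the walk of $\beta$ in $G_{k'}$, give (ii).

For (i), put $V=V_k(\alpha)$ and $V'=V_{k'}(\beta)$. We may assume that both are non-zero. Expand $\beta_k$ by \eqref{eq:alt} and split it into circuits. By Lemma~\ref{lem:visits}(i), each saddle connection contributes at most $\eta V/8$ to $|P|$, or $\eta V/4$ if it is closed.

Consider a crossing by $\beta$ of a cylinder in direction $v_{k'}$, of type $(i,j)\ne(1,1)$ and height $h$. It yields $\min(i,j)$ saddle connections. If $\max(i,j)\le3$, their positions are between $1$ and $5$, so none is closed. By \eqref{eq:num}, the crossing therefore contributes at most $\eta^2Vh/16$, whether $\max(i,j)\le3$ or not. A thin crossing contributes at most $\nu_r/2$, where $\Gamma_r$ contains a short side.

Put $\mu=T_k(\alpha)/V$ and $\mu'=T_{k'}(\beta)/V'$. The statement is symmetric, so we may assume $\mu'\le\mu$. If $d$ is even, one of the two directions is not thin, so $\mu'=0$ and $|P|\le\eta^2VV'/16$. If $d$ is odd, only one $\Gamma_r$ contains short sides. If $\nu_r=0$ we get the same bound. Otherwise Lemma~\ref{lem:visits}(iii) gives
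\[
\frac{|P|}{VV'}\le\frac{\eta^2}{16}(1-\mu')+\frac{\mu'(\eta-2\mu)}8
\le\frac{\eta^2}{16}(1+\mu')-\frac{\mu'^2}4
\le\frac{\eta^2}{16}+\frac{\eta^4}{256}<\frac1{14.7}.\qedhere
\]
\end{proof}

\subsection{Thin circuits}
A $k$-thin circuit consists of two saddle connections $w_p$, crossing thin cylinders with the same pole, and of at most one saddle connection parallel to $v_k$. The latter is at position $2$, so its length is at least $\Phi|v_k|$.

\begin{Lem}\label{lem:thin}
\begin{enumerate}[label=(\roman*)]
\item If $\alpha$ is $k$-thin and is not a digon, then $V_{k\pm1}(\alpha)\ge4/\eta$.
\item If $\alpha$ and $\beta$ are both $k$-thin, then $|\Int(\alpha,\beta)|\le\kappa\,l(\alpha)l(\beta)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Suppose $V_{k'}(\alpha)<4/\eta$, with $k'=k\pm1$. By Lemma~\ref{lem:visits}(i), the walk in $G_{k'}$ has only thin edges. So $V_{k'}(e)\le1$ for every saddle connection $e$ of $\alpha$. But $V_{k'}(w_p)$ is zero or at least $\Phi$. Both $w_p$ are therefore short sides parallel to $v_{k'}$, with the same ends, and $\alpha$ is a digon.

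(ii) The cycle $\alpha+\iota\alpha$ crosses every cylinder in direction $v_k$ algebraically zero times, and so does $\beta+\iota\beta$. By Lemma~\ref{lem:dual}, their intersection is zero. Hence $\Int(\alpha,\beta)=J(\alpha,\beta)=\sum J(e,f)$, summed over the saddle connections $e$ of $\alpha$ and $f$ of $\beta$. If the two poles differ, every term vanishes, since the curves involved are disjoint. Otherwise $J(e,f)=0$ when both are parallel to $v_k$, and $|J(e,f)|\le\frac14$ when exactly one is. In all cases \eqref{eq:kthin} gives $|J(e,f)|\le\kappa|e||f|$.
\end{proof}

\section{Intersections with digons}\label{sec:digons}

\begin{Prop}\label{prop:digon}
Let $X\in\Pi$. For every digon $\alpha$ and every circuit $\beta$, we have $|\Int(\alpha,\beta)|\le\kappa\,l(\alpha)l(\beta)$.
\end{Prop}

\subsection{Short sides}
Let $s$ be a short side and $f$ a saddle connection. By Lemma~\ref{lem:phi},
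\[
|J(s,f)|\le N(f):=\tfrac12x(f,s-\iota s)+\tfrac14t(f,s-\iota s).
\]
A diagonal of weight $2$ has labels differing by $4$, so it has $N\le\frac14$. Every diagonal has $N\le\frac12$. Lemma~\ref{lem:round} therefore gives
\begin{equation}\label{eq:Jcentre}
|J(s,f)|\le\eta L(f)/6\qquad\text{if $f$ is not a short side.}
\end{equation}

\begin{Lem}\label{lem:gap}
Either $|J(s,f)|\le\eta|s\wedge f|/12$, or $s$ is one of the $w_p$ of a thin cylinder whose closure contains $f$ or $\iota f$.
\end{Lem}
\begin{proof}
We may take $s=e_{1,0}$, and we use the coordinates of \S\ref{sec:cyl}, with $D=D^0_{1,2}$ and $D'=D^0_{2,1}$. If $f$ is horizontal, then $J(s,f)=0$. Otherwise let $(\xi,1)$ be its direction. We may apply $\iota$, the horizontal multitwist $\xi\mapsto\xi+\lambda$, and the symmetry $k\mapsto-k$. The last one acts by $\xi\mapsto-\xi-\Phi_n$ and reverses $s$ and $\Lambda$. All three preserve $s\cup\iota s$ and $V_0$.

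Cut $f$ into \emph{pieces} at its crossings with $s\cup\iota s$. Call an end of a piece \emph{marked} if it lies on the closed set $s\cup\iota s$. There are $4N(f)$ marked ends. The size of a piece is the total size of the horizontal cylinders it crosses. By \eqref{eq:table}, the cylinder at a marked end is one of $D,D',\iota D,\iota D'$, or has size at least $4$. So a piece with two marked ends has size at least $6$, unless it crosses exactly two cylinders of size $2$, passing through $\Lambda$ or $\iota\Lambda$. Call such a piece \emph{exceptional}.

\smallskip
\textbf{First case: some piece is exceptional.}
We may assume that it leaves $s$ at abscissa $a\in[0,1]$, crosses $D$ and $D'$ upwards, and returns to $s$ at abscissa $b\in[0,1]$. After twisting,
\[
0<a+\xi\Phi_n<1+\Phi_m\Phi_n,\qquad a+\xi\lambda=b+q\lambda\Phi_m\quad(q\in\ZZ).
\]
Thus $\xi=q\Phi_m+(b-a)/\lambda$, and $a+\xi\Phi_n-q\Phi_m\Phi_n$ lies between $a$ and $b$. This forces $q\in\{0,1\}$. Applying $\xi\mapsto\Phi_m-\xi$ if necessary, we get $q=0$. Then $|\xi|\le1/\lambda$, and the piece lies in $\overline C$.

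Assume that $f$ is not contained in $\overline C$. Then $\xi\ne0$, and we put $z=1/(\lambda|\xi|)\ge1$. Let $f$ cross $C\cup\iota C$ a total of $p\ge1$ times. Let $o$ be the number of ends of $f$ that are not ends of these crossings, so that $(p,o)\ne(1,0)$. Each crossing has vertical length $\lambda z$, so it meets $s\cup\iota s$ in at most $z+1\le2z$ points. Hence $N(f)\le z(p+o/4)$.

A cylinder adjacent to $C$ or $\iota C$ has size at least $3$, and its other boundary is at position $4$. So $f$ crosses at least two such cylinders between two crossings of $C\cup\iota C$. This gives $\eta V_1(f)\ge p+6(p-1)+3o$. As $V_0(f)=\lambda zV_1(f)$,
\[
\frac{N(f)}{V_0(f)}\le\frac\eta\lambda\cdot\frac{p+o/4}{7p-6+3o}\le\frac{5\eta}{16\lambda}<\frac\eta{12}.
\]

\textbf{Second case: no piece is exceptional.}
Define the \emph{excess} of a piece as its size minus three times its number of marked ends. If the total excess is non-negative, then $12N(f)\le\eta V_0(f)$, as required. A piece of negative excess has one marked end and crosses a single cylinder, of size $2$. Its excess is $-1$.

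Suppose that $f$ itself is such a piece. Using the three maps above, we may assume that it goes from an end of $s$ to abscissa $0$, inside $D$ or $D'$. It then lies in $\overline C$.

Next, $f$ cannot consist of two such pieces. Indeed, from an interior point $a$ of $s$, the singularities on the outer boundary of $D$ are seen at
\[
\xi\equiv-a/\Phi_n\quad\text{or}\quad\Phi_m+(1-a)/\Phi_n\pmod\lambda .
\]
Those of $D'$ are seen at $\xi\equiv a/\Phi_m$ or $\Phi_m-(1-a)/\Phi_m$. Modulo $\lambda$, the first two values lie in $(\Phi_m,\lambda)$ and the last two lie in $(0,\Phi_m)$.

In all other cases, consider the neighbour of a negative piece. It starts at an interior point of $s\cup\iota s$. If it has one marked end, it crosses at least two cylinders and has size at least $4$, so its excess is at least $1$. If it has two marked ends, the sizes of its first cylinders are $2,2,6$ or $2,4$, by \S\ref{sec:cyl}. In the latter case it has reached position $5$ and must continue. Either way its size is at least $8$, so its excess is at least $2$. Thus every negative piece is compensated.
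\end{proof}

\subsection{The size of $\kappa$}
Let $\sigma\le\tau$ be the minimum and maximum of $|z|/L(z)$. Then $\sigma\tau=1/\sin\frac\pi n$. Let $\theta_k=\theta_0+k\pi/n$ be the $L$-angle from a minimising direction to $v_k$. We have
\begin{equation}\label{eq:inner}
\begin{split}
\langle v_k,v_l\rangle&=\sigma^2\cos\theta_k\cos\theta_l+\tau^2\sin\theta_k\sin\theta_l,\\
|v_k|^2|v_l|^2&=[l-k]_n^2+\langle v_k,v_l\rangle^2.
\end{split}
\end{equation}

\begin{Lem}\label{lem:kappa}
For $X\in\Pi$, we have $\kappa^{-1}\le4\sqrt2\max(2,\sigma^2)$.
\end{Lem}
\begin{proof}
Choose $k$ with $\theta_k\le0\le\theta_{k+1}$. Then $0\le\langle v_k,v_{k+1}\rangle\le\sigma^2$, so \eqref{eq:kthin} gives $\kappa^{-1}\le8\sqrt{1+\sigma^4}$. This suffices if $\sigma\le1$. One of the pairs $(v_{k-1},v_{k+1})$ and $(v_k,v_{k+2})$ consists of short directions, and its inner product lies in $[-\sigma^{-2},\sigma^2]$. If $\sigma\ge1$, then \eqref{eq:kshort} gives $\kappa^{-1}\le4\sqrt{4+\sigma^4}$, which suffices.
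\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition~\ref{prop:digon}]
Suppose first that the sides of $\alpha$ are parallel. Then $\alpha=s-\iota s$ by Lemma~\ref{lem:short}, and $\Int(\alpha,\beta)=2J(s,\beta)$. It suffices to show $|J(s,f)|\le\kappa|s||f|$ for every saddle connection $f$.

Let $f$ be a short side. If it is parallel to $s$ or has no end in common with $s$, then $J(s,f)=0$. If it has one common end, then $|J(s,f)|\le\frac14$ and the directions differ by $\pm2$ modulo $d$. If it has two, then $|J(s,f)|\le\frac12$ and the directions agree modulo $d$. So \eqref{eq:kshort} applies.

Let $f$ not be a short side. In the second alternative of Lemma~\ref{lem:gap} we use \eqref{eq:kthin}. In the first, \eqref{eq:Jcentre} and Lemma~\ref{lem:kappa} give
\[
|J(s,f)|\le\frac{\eta\,|s||f|}{6\max(2,\sigma^2)}\le\kappa|s||f|.
\]

Now suppose that the sides of $\alpha$ have distinct directions $v_k,v_l$. By \eqref{eq:kshort}, $\kappa\,l(\alpha)^2\ge4\kappa|v_k||v_l|\ge2$. Two digons intersect at most twice, so together with the first part this settles the case where $\beta$ is a digon. Otherwise, by Proposition~\ref{prop:centre}(ii), it suffices to show $\kappa\,l(\alpha)\sigma\ge\eta/2$. If $\sigma^2\ge2$, the left side is at least $\sqrt{2\kappa\sigma^2}>0.59$. If $\sigma^2\le2$, we use
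\[
l(\alpha)\ge\tau(|\sin\theta_k|+|\sin\theta_l|)\ge\tau\sin\tfrac{6\pi}n=[6]_n/\sigma .
\]
The left side is then at least $[6]_n/(8\sqrt2)>0.52$.
\end{proof}

\section{Extension to the Teichm\"uller disc}\label{sec:extension}

With Proposition~\ref{prop:lower}, the following statement gives Theorem~\ref{thm:main}.

\begin{Theo}\label{thm:upper}
For $X\in\Pi$ and all circuits $\alpha,\beta$, we have $|\Int(\alpha,\beta)|\le\kappa\,l(\alpha)l(\beta)$.
\end{Theo}

We first derive the corollary.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) The largest coefficient in $\mathcal G$ is $1/(4\Phi)$.

(2) Measure lengths with $L$, so that the area is $A_{m,n}\sin\frac\pi n$. By \S\ref{sec:lower}, some pair of digons has ratio $\frac12$ if $d<n$, and $\frac14$ if $d=n$. No pair of circuits exceeds $\frac12$, by Proposition~\ref{prop:centre} and because two digons intersect at most twice. If $d=n$, every digon is of the form $s-\iota s$, and $|J(s,f)|\le\frac14$ for short sides $f$. Then \eqref{eq:Jcentre} and Proposition~\ref{prop:centre}(i) give the bound $\frac14$.

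(3) Put $\sigma_0^2=1/\sin\frac\pi n>31$. We claim that on $\Pi$, away from its centre,
\[
\kappa^{-1}<2\sigma_0^2\ \text{ if }n\ge3d,\qquad\kappa^{-1}<2.1\,\sigma_0^2\ \text{ if }n=2d,\qquad\kappa^{-1}<4\sigma_0^2\ \text{ if }n=d.
\]
If $\sigma^2<\sigma_0^2/3$, this follows from Lemma~\ref{lem:kappa}. Otherwise choose a short direction $v_k$ with $-2\pi/n<\theta_k\le0$. Put $j=d$ if $d<n$, and $j=2$ if $d=n$. As $\sigma<\sigma_0<\tau$, \eqref{eq:inner} gives
\[
-6\le\langle v_k,v_{k+j}\rangle\le\sigma_0^2\cos(j\pi/n).
\]
If $n\ne2d$, the second inequality is strict and its right side exceeds $6$, so $|v_k||v_{k+j}|<\sigma_0^2$. If $n=2d$, then $|v_k|^2|v_{k+j}|^2\le\sigma_0^4+36$. The claim now follows from \eqref{eq:kshort}. It also holds for the $m$-gons.

With (2), this settles the case $m=n$. If $n<m\ne2n$, then $m\ge3d$. On an $m$-gon, $\kappa^{-1}$ therefore has a strict maximum $2/\sin\frac\pi m$ at the centre. This exceeds all values on $\Pi$, since $m\ge3n$ if $n=d$, and $m\ge3n/2$ if $n=2d$.
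\end{proof}

We turn to Theorem~\ref{thm:upper}, and put $I=|\Int(\alpha,\beta)|$. By Proposition~\ref{prop:digon} and Lemma~\ref{lem:thin}(ii), we may assume that $I\ne0$, that neither circuit is a digon, and that there is no $k$ for which both are $k$-thin. The results above hold for all $k$, so we shift the indices to make $v_0$ the shortest of the $v_k$. We rescale the norm, and $\kappa$ with it, so that $|v_0|=1$.

\subsection{Interpolation between the centre and the sides}

\begin{Lem}\label{lem:squares}
There are $a_+,a_-,b\ge0$ such that, with $a=a_++a_-$,
\[
|\cdot|^2=(1-a)L^2+a_+V_1^2+a_-V_{-1}^2+bV_0^2,
\]
and either $a=b\le1$ or $a=1\le b$.
\end{Lem}
\begin{proof}
A quadratic form is determined by its values at $v_0$ and $v_{\pm1}$. So we need $|v_{\pm1}|^2=1-a+b+\Phi_n^2a_\mp$. Put $S=\frac12(|v_1|^2+|v_{-1}|^2)$. If $S\le1+\Phi_n^2/2$, take $a_\mp=(|v_{\pm1}|^2-1)/\Phi_n^2$ and $b=a$. Otherwise take $b=S-\Phi_n^2/2$ and $a_\mp=\langle v_0,v_{\pm1}\rangle/\Phi_n$. These are non-negative because $X\in\Pi$.
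\end{proof}

Evaluating this identity at $v_{\pm1}$ and $v_{\pm2}$ gives
\begin{equation}\label{eq:values}
S\le1+a+b,\qquad|v_{\pm2}|^2\le1+4b+8a_\mp .
\end{equation}

Suppose that numbers $U_j(\alpha),U_j(\beta)\ge0$, for $j\in\{-1,0,1\}$, satisfy
\begin{equation}\label{eq:U}
14.7\,I\le U_0(\alpha)U_{\pm1}(\beta)+U_{\pm1}(\alpha)U_0(\beta)
\end{equation}
for both signs. Put $E=(1-a)L^2+a_+U_1^2+a_-U_{-1}^2+bU_0^2$. Split $b$ into two parts proportional to $a_+$ and $a_-$. The Cauchy--Schwarz inequality, Proposition~\ref{prop:centre}(i) and \eqref{eq:U} then give
\begin{equation}\label{eq:G}
\sqrt{E(\alpha)E(\beta)}\ge GI,\qquad G=5.2(1-a)+14.7\sqrt{ab}.
\end{equation}
If $U_j(\alpha)=V_j(\alpha)$ for all $j$, then $E(\alpha)\le l(\alpha)^2$, by Lemma~\ref{lem:squares} and Minkowski's inequality. For a $j$-thin circuit we have $V_j=2$. To use Proposition~\ref{prop:stair}(ii) we replace this value by
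\[
U_j=\vartheta:=14.7/(2\Phi),\qquad\vartheta^2<13.6.
\]
This leads to a bound $E(\alpha)E(\beta)\le R\,l(\alpha)^2l(\beta)^2$ for some $R\ge1$. By \eqref{eq:G}, it then suffices to prove
\begin{equation}\label{eq:goal}
R\,\kappa^{-2}\le G^2 .
\end{equation}
We estimate $R$ using Proposition~\ref{prop:centre}(iii), Lemma~\ref{lem:thin}(i) and $(4/\eta)^2>15.6$.

\subsection{Circuits that are thin in the shortest direction}
Assume that one of the circuits is $0$-thin, or that the directions $v_{\pm1}$ are not thin. In both situations $v_0$ is thin. We name the circuits so that $\beta$ is not $0$-thin.

Take $U_j=V_j$, except that $U_0(\alpha)=\vartheta$ if $\alpha$ is $0$-thin. In that case $\alpha$ is not $(\pm1)$-thin, and Proposition~\ref{prop:stair}(ii) requires nothing of $\beta$. So \eqref{eq:U} follows from \eqref{eq:split} and Proposition~\ref{prop:stair}. A $0$-thin $\alpha$ has $L,V_{\pm1}\ge4/\eta$, so we may take
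\[
R=\frac{15.6+\vartheta^2b}{15.6+4b}.
\]
For a thin cylinder in direction $v_0$, we have $|w_0|^2+|w_{-1}|^2=2S$ and $|w_1|^2+|w_{-2}|^2=2(S+\lambda\Phi_m)\le2(S+8)$. We apply \eqref{eq:kthin} to $(w_0,w_{-1})$, then to $(w_0,w_{-2})$ and $(w_1,w_{-1})$, and finally to $v_0$. This gives
\begin{equation}\label{eq:three}
\kappa^{-2}\le16S^2,\qquad\kappa^{-2}\le4S(S+8),\qquad\kappa^{-2}\le16\Phi^2S.
\end{equation}

If $a=b\le1$, then $G\ge4.9(1+2a)\ge4.9\,S$, and $R<1.49<(4.9/4)^2$. The first bound in \eqref{eq:three} gives \eqref{eq:goal}.

If $a=1\le b$, then $G^2=14.7^2\,b$ and $S\le b+2$. For $1\le b\le4$, the second bound reduces \eqref{eq:goal} to
\[
\frac{4(b+2)(b+10)(15.6+13.6\,b)}b\le216\,(15.6+4b).
\]
The left side is convex, and the inequality holds at $b=1$ ($3854.4\le4233.6$) and at $b=4$ ($5880\le6825.6$).

For $b\ge4$ we use the third bound. Since $16\Phi^2\vartheta^2=4\cdot14.7^2$, the terms in $b^2$ cancel. Then \eqref{eq:goal} follows from
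\[
64\cdot15.6\,(b+2)\le14.7^2\cdot7.6\,b,
\]
which holds for $b\ge4$.

\subsection{The remaining circuits}
Now neither circuit is $0$-thin, and $v_{\pm1}$ are thin, so $v_0$ and $v_{\pm2}$ are short. Take $U_j=\vartheta$ for a $j$-thin circuit, and $U_j=V_j$ otherwise. Then \eqref{eq:U} again holds by Proposition~\ref{prop:stair}.

A $(\pm1)$-thin circuit has $L,V_0\ge4/\eta$ and $V_{\mp1}\ge\Phi_nV_0-2>\sqrt{35}$. In particular it is not $(\mp1)$-thin. Since $1-a+b\ge1$, its value of $E$ before the replacement is at least
\[
15.6+4a_\pm+35a_\mp\ge3.875\,(4+a+8a_\mp).
\]
The replacement adds at most $9.6\,a_\pm$. At most one circuit is $1$-thin and at most one is $(-1)$-thin, so we may take
\[
R=R_+R_-,\qquad R_\pm=1+\frac{2.5\,a_\pm}{4+a+8a_\mp}.
\]
By symmetry assume $y:=a_-\le a/2$. By \eqref{eq:kshort} and \eqref{eq:values}, $\kappa^{-2}\le16(1+4b+8y)$. So we must show
\[
16(1+4b+8y)R_+R_-\le G^2 .
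\]
When $a=1\le b$, we have $1+4b+8y\le b(5+8y)$ and $G^2=14.7^2\,b$, so this case reduces to $b=1$. Let therefore $a=b\le1$.

The quotient $q(y)=(1+4a+8y)/(4+a+8y)$ is non-decreasing and at most $1$. Hence
\[
(1+4a+8y)R_+=1+4a+8y+2.5(a-y)q(y)
\]
increases with $y$, and so does $R_-$. We may thus take $y=a/2$. The inequality $4\sqrt{1+8a}\le5.2+7.6\,a$ holds for all $a\ge0$, as one sees by squaring. Also $(5.2+7.6\,a)/(4+5a)\le12.8/9$ for $a\le1$. Therefore
\[
4\sqrt{1+8a}\,\Bigl(1+\frac{1.25\,a}{4+5a}\Bigr)\le5.2+7.6\,a+\frac{16}9\,a\le5.2+9.5\,a=G .
\]
This proves \eqref{eq:goal}, and completes the proofs of Theorems~\ref{thm:upper} and~\ref{thm:main}.\qed

\end{document}
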